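\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.-} \ignorespaces}{\hfill$\square$\par\medskip}

\begin{document}

\title{Fermi-Dirac-Fokker-Planck Equation:\\ Universal Bounds \& Sharp Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

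\begin{abstract}
The spatially homogeneous Fokker-Planck equation for fermions is studied in any dimension, for all integrable initial data with values in $[0,1]$. We show that the nonlinear drift instantly produces a pointwise decay at large velocities which depends on the datum only through its mass. From this we obtain a quantitative bound on the distance to the Fermi-Dirac equilibrium for every solution. Let $\lambda\in(0,1)$ be the spectral gap of the linearized equation. A finite moment of order $k$ gives convergence in $L^1$ and $L^\infty$ at the exponential rate $\min\{k,\lambda\}$, and finite energy gives decay of the relative entropy at the rate $2\lambda$. The constants depend only on the dimension and the mass, and all these rates are optimal. In dimension $N\ge2$ the rate $\lambda$ is of order $M^{-2/N}$ for large mass $M$, while the rates known before are exponentially small.
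\end{abstract}

\section{Introduction}

A gas which relaxes in a thermal bath while obeying Pauli's principle can be described by a Fokker-Planck equation with a nonlinear drift, proposed by Kaniadakis and Quarati \cite{KQ}. Its steady states are explicit. The basic problem is to find how fast they are reached, and how this speed depends on the initial state. For spatially inhomogeneous versions of the model, we refer to \cite{NS,APT} for the trend to equilibrium and to \cite{To,Hy} for the Cauchy problem.

We deal here with the homogeneous equation
\begin{equation}\label{eq:fd}
\p_t f=\Delta f+\dv[vf(1-f)],\qquad v\in\R^N,\ t>0,
\end{equation}
where $N\ge1$ and the initial datum $f_0$ is any element of
$$
\calA_M:=\{g\in L^1(\R^N):\ 0\le g\le1,\ \|g\|_1=M\},\qquad M>0 .
$$
The equilibrium of mass $M$ is the Fermi-Dirac distribution $F_M(v)=(1+\beta\rme^{|v|^2/2})^{-1}$, with $\beta=\beta(M)>0$. The entropy and its dissipation are
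\begin{align*}
H(f)&:=\int_{\R^N}\Big[\frac{|v|^2}2f+f\log f+(1-f)\log(1-f)\Big]\rmd v,\\
D(f)&:=\int_{\{0<f<1\}}\frac{|\nabla f+vf(1-f)|^2}{f(1-f)}\,\rmd v .
\end{align*}

After the one-dimensional study \cite{CRS}, Carrillo, Lauren\c{c}ot and Rosado \cite{CLR} proved that $f(t)\to F_M$ in $L^1$, with no rate, when $f_0$ has a moment of order larger than $\max\{N,2\}$. If moreover $f_0\le F_{M^*}$ for some $M^*$, they obtained the exponential rate $1-F_{M^*}(0)$. Alonso and Lods \cite{AL} recently removed this pointwise assumption. For $N=3$ and data with a moment of order larger than $3$, they show that $1-f\ge\kappa_0>0$ after a time depending on the mass and the energy. They deduce decay at the rate $\kappa_0$ in $L^1$ and $2\kappa_0$ in entropy. Convergence with no rate and no moment assumption has been obtained by Fern\'andez-Jim\'enez \cite{FJ} for a general class of equations with saturation.

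The rates in \cite{CLR,AL} are lower bounds for $1-f$, so they cannot exceed $1-F_M(0)$. The rate suggested by linearization is instead the best constant $\lambda=\lambda(N,M)$ in the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\lambda\int_{\R^N}(\phi-\bar\phi)^2\mu\,\rmd v\le\int_{\R^N}|\nabla\phi|^2\mu\,\rmd v,
\qquad \mu:=F_M(1-F_M),\quad \bar\phi:=\frac{\int\phi\mu}{\int\mu}.
\end{equation}
We will see that $1-F_M(0)<\lambda<1$. For a cold gas the difference is large. If $N\ge2$ and $M\to\infty$, then $\lambda\sim(N-1)v_F^{-2}$, whereas $1-F_M(0)\le\rme^{-v_F^2/2}$. Here $v_F\sim(M/\omega_N)^{1/N}$ is the Fermi speed and $\omega_N$ is the volume of the unit ball.

Our aim is to prove that $\lambda$ governs the whole nonlinear flow. Write $\jv=(1+|v|^2)^{1/2}$. The main result, Theorem \ref{t:main}, states that
\begin{equation}\label{eq:intro1}
\|f(t)-F_M\|_1\le C(N,M)\int_{\R^N}\min\{1,\rme^{-t}\jv\}^{\lambda}\,|f_0-F_M|\,\rmd v
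\end{equation}
for all $f_0\in\calA_M$ and $t\ge0$. The right-hand side always tends to zero, and it is $O(\rme^{-\min\{k,\lambda\}t})$ if $f_0$ has a moment of order $k>0$. For data of finite energy, Theorem \ref{t:entropy} gives
\begin{equation}\label{eq:intro2}
H(f(t))-H(F_M)\le C(N,M)\,\rme^{-2\lambda t}\,\big(H(f_0)-H(F_M)\big).
\end{equation}
None of these exponents can be improved (Theorem \ref{t:optimal}). We do not track how $C(N,M)$ grows with $M$.

The main difficulty is that the drift vanishes where $f=1$, and such saturated regions may lie at arbitrarily large velocities. In section 2 we show that they disperse at once, at a speed controlled by the mass alone. The proof adapts to spherical averages the interaction functionals of one-dimensional conservation laws, associated with Varadhan and Tartar; see Golse and Perthame \cite{GP}. In section 3 we split $f-F_M$ into a part which decays fast in $L^1$ and a part with Gaussian tails, in the manner of Gualdani, Mischler and Mouhot \cite{GMM}. Combined with an approximation argument taken from \cite{AL}, this gives \eqref{eq:intro1}. The possibility of completing that argument by a spectral analysis is mentioned in \cite{AL}, but not pursued. We then find the asymptotic profile, and prove \eqref{eq:intro2} and the optimality of the rates. The appendix contains the facts we need about $\lambda$.

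\section{Global Solutions and Universal Bounds}

In this section we recall the Cauchy theory and prove two regularizing effects. From now on $F=F_M$, $B_r$ is the ball of radius $r$ centred at the origin, and $\|g\|_{L^1_k}=\int\jv^k|g|\,\rmd v$. Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on $N$, $M$ and the parameters shown as subscripts. We will often use
\begin{equation}\label{eq:gradF}
\nabla F=-v\mu,\qquad \nabla\mu=-v(1-2F)\mu .
\end{equation}

\subsection{Properties of the Solutions}

By a \emph{solution} we mean a distributional solution $f\in C([0,\infty);L^1(\R^N))$ of \eqref{eq:fd} with $0\le f\le1$. By interior parabolic regularity it is smooth for $t>0$. We use the following known result.

\begin{theorem}[{\cite[Section 2 and Theorem 3.5]{CLR}}]\label{t:CLR}
Let $g_0\in\calA_{M'}$ satisfy $g_0\le F_{M^*}$ for some $M^*$. Then there is a solution $g$ with $g(0)=g_0$. It has mass $M'$, stays below $F_{M^*}$, and stays above any Fermi-Dirac distribution lying below $g_0$. Moreover,
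$$
\|g(t)-F_{M'}\|_1^2\le2M'\big(H(g_0)-H(F_{M'})\big)\,\rme^{-2(1-F_{M^*}(0))t}.
$$
\end{theorem}

We call such data and solutions \emph{dominated}. Interior estimates on parabolic cylinders of radius comparable to $\jv^{-1}$ show that all derivatives of a dominated solution decay faster than any power of $|v|$, locally uniformly in $t>0$. We may thus integrate by parts freely for these solutions.

The next lemma is a weighted form of the usual $L^1$-contraction. Put $\Theta(z)=z/(1+z)$, so that $\frac12\min\{1,z\}\le\Theta(z)\le\min\{1,z\}$ for $z\ge0$.

\begin{lemma}[Weighted $L^1$-Contraction]\label{l:kato}
Let $h\in C([t_0,t_1];L^1)\cap L^2_{loc}((t_0,t_1);H^1_{loc})$ solve
\begin{equation}\label{eq:lin}
\p_th=\Delta h+\dv(v\gamma h)-qh,
\end{equation}
where $\gamma$ and $q$ are bounded functions of $(t,v)$ and $q\ge0$. Then $\|h(t)\|_1$ is non-increasing. Suppose also that $W(t,v)>0$ is smooth, that $(|\p_tW|+\jv|\nabla W|+|\Delta W|)/W$ is bounded, and that
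\begin{equation}\label{eq:super}
\p_tW+\Delta W-\gamma\,v\cdot\nabla W\le qW .
\end{equation}
Then $\int|h(t)|\,\Theta(\sigma W(t))\,\rmd v$ is non-increasing for every $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\psi=1$ or $\psi=\Theta(\sigma W)$. Since $\Theta$ is increasing and concave, and $z\Theta'(z)\le\Theta(z)$, the function $\psi$ satisfies \eqref{eq:super}. Moreover $\psi$, $\p_t\psi$, $\jv\nabla\psi$ and $\Delta\psi$ are bounded. We test Kato's inequality $\p_t|h|\le\Delta|h|+\dv(v\gamma|h|)-q|h|$ with $\psi\,\zeta(v/n)$, where $\zeta$ is a smooth cut-off function equal to $1$ on $B_1$. The terms containing derivatives of $\zeta$ are bounded by a fixed multiple of $\int_{t_0}^{t_1}\int_{|v|\ge n}|h|$, which tends to $0$ as $n\to\infty$.
\end{proof}

The difference of two solutions $f$ and $g$ solves \eqref{eq:lin} with $\gamma=1-f-g$ and $q=0$, so $\|f(t)-g(t)\|_1$ is non-increasing. Any $f_0\in\calA_M$ is the $L^1$-limit of the dominated data $\min\{f_0,F_n\}$. Hence there is exactly one solution with datum $f_0$. It has mass $M$, and it is the limit in $L^1$, uniformly in time, of dominated solutions of mass at most $M$.

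\subsection{Smoothing Estimates}

Let $f$ be a dominated solution, let $G$ be either $0$ or $F$, and put $u=f-G$. Then $\p_tu=\Delta u+\dv[v(1-2G-u)u]$. For $p\ge2$ the chain rule gives
\begin{equation}\label{eq:up}
\p_t|u|^p=\Delta|u|^p+\dv\Big[v|u|^p\Big(1-2G-\frac{2p}{p+1}u\Big)\Big]+S_p,
\end{equation}
where
$$
S_p=-p(p-1)|u|^{p-2}|\nabla u|^2+(p-1)|u|^p\Big[\dv\big(v(1-2G)\big)-\frac{Np}{p+1}u\Big].
$$
The last bracket is bounded. This allows a Moser-Alikakos iteration \cite{Al}, although the drift is unbounded.

\begin{lemma}[Smoothing]\label{l:moser}
Let $s\ge0$. If $f$ is a dominated solution, $0\le k\le1$, $p_0\ge2$ and $0<\tau\le1$, then
\begin{equation}\label{eq:moser1}
\|\jv^kf(s+\tau)\|_\infty\le C_{p_0}\,\tau^{-N/(2p_0)}\|\jv^kf(s)\|_{p_0}.
\end{equation}
Every solution satisfies
\begin{equation}\label{eq:moser2}
\|f(s+1)-F\|_\infty\le C\|f(s)-F\|_1 .
\end{equation}
\end{lemma}

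\begin{proof}
By approximation we may assume that $f$ is dominated in both cases. Let $p\ge2$ and $z=(\jv^k|u|)^{p/2}$. The weight $\omega=\jv^{kp}$ satisfies $|\Delta\omega|+|v\cdot\nabla\omega|+|\nabla\omega|^2/\omega\le Cp^2\omega$. Also $p(p-1)|u|^{p-2}|\nabla u|^2\ge2|\nabla|u|^{p/2}|^2$. Multiplying \eqref{eq:up} by $\omega$ and integrating, we get
\begin{equation}\label{eq:z}
\frac{\rmd}{\rmd t}\|z\|_2^2+\|\nabla z\|_2^2\le Cp^2\|z\|_2^2 .
\end{equation}
Together with Nash's inequality $\|z\|_2^{2+4/N}\le C\|\nabla z\|_2^2\|z\|_1^{4/N}$, this yields
$$
\|z(t)\|_2^2\le C\Big(p^2+\frac1{t-t'}\Big)^{N/2}\sup_{[t',t]}\|z\|_1^2,\qquad t'<t .
$$
Now let $p_0\ge1$, $p_j=2^jp_0$, $t_j=s+\tau(1-2^{-j})$, and $U_j=\sup_{[t_j,s+\tau]}\|\jv^ku\|_{p_j}$. The last inequality gives $U_j\le(C_{p_0}4^j/\tau)^{N/(2p_j)}U_{j-1}$ for $j\ge1$. Therefore
$$
\|\jv^ku(s+\tau)\|_\infty\le C_{p_0}\tau^{-N/(2p_0)}U_0 .
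$$
For \eqref{eq:moser1}, take $G=0$ and bound $U_0$ by \eqref{eq:z} with $p=p_0$. For \eqref{eq:moser2}, take $G=F$, $k=0$, $p_0=1$ and bound $U_0$ by the $L^1$-contraction.
\end{proof}

\subsection{Decay at Large Velocities}

The following estimate is a nonlinear effect. For the linear Fokker-Planck equation, translating the datum shows that the mass gives no decay in $v$.

\begin{theorem}[Universal Bounds]\label{t:universal}
Let $\theta=1/(3N+6)$ and $\tau>0$. There are positive constants $C_\tau$ and $c_\tau$, depending only on $N$, $M$ and $\tau$, such that every solution with datum in $\calA_M$ satisfies
$$
f(t,v)\le C_\tau\jv^{-\theta}\qquad\text{and}\qquad f(t,v)\le1-c_\tau,\qquad t\ge\tau,\ v\in\R^N .
$$
\end{theorem}

\begin{proof}
By translation in time it suffices to consider $t=\tau\le1$. For the first bound we may assume that $f$ is dominated, with mass at most $M$. We use \eqref{eq:up} with $G=0$. Integrating it for $p=2$, we find
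\begin{equation}\label{eq:H1}
\int_0^1\|\nabla f\|_2^2\,\rmd t\le\frac{N+1}2M .
\end{equation}

\emph{Step 1: an interaction estimate.} For $r>0$ define the surface integrals
$$
\rho_p(t,r)=\int_{|v|=r}f^p,\qquad d_p(t,r)=\int_{|v|=r}\frac v{|v|}\cdot\nabla f^p,
$$
which are sums over $v=\pm r$ if $N=1$. The flux in \eqref{eq:up} through the sphere of radius $r$ is
$$
J_p=d_p+r\Big(\rho_p-\frac{2p}{p+1}\rho_{p+1}\Big).
$$
Consider
$$
Q(t)=\iint_{|v|<|v'|}f(t,v)^2f(t,v')^3\,\rmd v\,\rmd v'\in[0,M^2].
$$
We integrate \eqref{eq:up} over $B_r$ for $p=2$, and over the complement of $B_r$ for $p=3$. This gives
$$
Q'\ge\int_0^\infty(\rho_3J_2-\rho_2J_3)\,\rmd r-M(\|S_2\|_1+\|S_3\|_1).
$$
By the Cauchy-Schwarz inequality $\rho_3^2\le\rho_2\rho_4$, so that
$$
\rho_3J_2-\rho_2J_3=\rho_3d_2-\rho_2d_3+r\Big(\frac32\rho_2\rho_4-\frac43\rho_3^2\Big)\ge\rho_3d_2-\rho_2d_3+\frac r6\rho_3^2 .
$$
Let $p\in\{2,3\}$. Integration along rays gives $\rho_p(t,r)\le\int_{|v|>r}|\nabla f^p|$. Hence $\sup_r\rho_p$ and $\int_0^\infty|d_p|\,\rmd r$ are both at most $\|\nabla f^p\|_1\le3\sqrt M\|\nabla f\|_2$. In addition $\|S_p\|_1\le6\|\nabla f\|_2^2+2NM$. Thus
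$$
\frac16\int_0^\infty r\rho_3^2\,\rmd r\le Q'+C(1+\|\nabla f\|_2^2),
$$
and \eqref{eq:H1} implies
\begin{equation}\label{eq:inter}
\int_0^1\!\!\int_0^\infty r\rho_3(t,r)^2\,\rmd r\,\rmd t\le C .
\end{equation}

\emph{Step 2: pointwise decay.} By \eqref{eq:H1} and \eqref{eq:inter} there is $s\in(0,\tau/2)$ such that
$$
\|f(s)\|_{H^1}^2+\int_0^\infty r\rho_3(s,r)^2\,\rmd r\le C_\tau .
$$
Let $K_j$ be the unit cube centred at $j\in\mathbb{Z}^N$. If $|j|\ge2\sqrt N$, then
$$
\|f(s)\|_{L^2(K_j)}^3\le\int_{K_j}f(s)^3\,\rmd v\le\int_{|j|-\sqrt N}^{|j|+\sqrt N}\rho_3(s,r)\,\rmd r\le C_\tau\langle j\rangle^{-1/2}.
$$
For the other cubes the same final bound follows from $f\le1$. With $p_0=2+4/N$, the Gagliardo-Nirenberg inequality on a cube gives
$$
\int_{K_j}f(s)^{p_0}\,\rmd v\le C\|f(s)\|_{L^2(K_j)}^{4/N}\|f(s)\|_{H^1(K_j)}^2\le C_\tau\langle j\rangle^{-2/(3N)}\|f(s)\|_{H^1(K_j)}^2 .
$$
Since $\theta p_0=2/(3N)$, summing over $j$ yields $\|\jv^\theta f(s)\|_{p_0}\le C_\tau$. The first bound now follows from \eqref{eq:moser1} on $[s,\tau]$.

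\emph{Step 3: non-saturation.} By the first bound there is $r=r(N,M,\tau)$ such that $f\le1/2$ for $|v|\ge r$ and $t\ge\tau/2$. The function $u=1-f\ge0$ solves $\p_tu=\Delta u-\dv(vfu)$, whose drift is bounded by $3r$ on $B_{3r}$. The parabolic Harnack inequality \cite{AS} gives $\inf_{B_{2r}}u(\tau)\ge c_\tau\sup_{B_{2r}}u(\tau/2)\ge c_\tau/2$.
\end{proof}

\section{Asymptotic Behaviour}

In this section $f$ is the solution with datum $f_0\in\calA_M$. In the proofs we assume $f_0\ne F$. We put $w=f-F$, $w_0=f_0-F$ and $\gamma=1-f-F$. Then $|w|\le1$, $|\gamma|\le1$, $\int w\,\rmd v=0$, and
\begin{equation}\label{eq:w}
\p_tw=\Delta w+\dv(v\gamma w).
\end{equation}
By Theorem \ref{t:universal},
\begin{equation}\label{eq:C0}
|w|\le f+F=1-\gamma\le C_0\jv^{-\theta},\qquad t\ge1 .
\end{equation}
We measure the datum by
$$
\alpha(t):=\int_{\R^N}\min\{1,\rme^{-t}\jv\}\,|w_0|\,\rmd v,\qquad
\calE(t):=\int_{\R^N}\min\{1,\rme^{-t}\jv\}^\lambda\,|w_0|\,\rmd v .
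$$
Both functions are positive, Lipschitz and non-increasing. Since $0<\lambda<1$ by Proposition \ref{p:gap},
\begin{equation}\label{eq:Eprop}
\alpha\le\calE\le\calE(0)=\|w_0\|_1\le2M,\qquad \calE(s)\le\rme^{\lambda(t-s)}\calE(t)\quad\text{for }0\le s\le t .
\end{equation}

\subsection{Splitting of the Perturbation}

Fix $k>0$. This exponent only matters for the moment estimate \eqref{eq:main3} below, and for all other purposes one takes $k=1$. Until the end of the proof of Theorem \ref{t:main}, constants may also depend on $k$.

We first build a weight which compensates the weakening of the drift. Let
$$
V(v)=\jv\exp\Big(-\frac{C_0+1}\theta\jv^{-\theta}\Big).
$$
Then $c\jv\le V\le\jv$ and $v\cdot\nabla V=(1-\jv^{-2})(1+(C_0+1)\jv^{-\theta})V$. For $j\in\{1,k\}$ we also have $|\Delta V^j|\le C\jv^{-2}V^j$. By \eqref{eq:C0}, there are constants $A$ and $R$ such that
\begin{equation}\label{eq:lyap}
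j+\frac{\Delta V^j-\gamma\,v\cdot\nabla V^j}{V^j}\le-j\jv^{-\theta}+C\jv^{-2\theta}\le A\mathbf 1_{B_R},\qquad t\ge1,\ j\in\{1,k\}.
\end{equation}
Put $q(t,v)=A\mathbf 1_{\{t>1\}}\mathbf 1_{B_R}(v)$. We will write $w=a+b$, where
\begin{align}
\p_ta&=\Delta a+\dv(v\gamma a)-qa,& a(0)&=w_0,\label{eq:a}\\
\p_tb&=\Delta b+\dv(v\gamma b)+qa,& b(0)&=0.\label{eq:b}
\end{align}

To construct this splitting, take $b=0$ on $[0,1]$ and look for $b=\mu\phi$ on $[1,\infty)$. By \eqref{eq:gradF} and $\gamma=1-2F-w$, equation \eqref{eq:b} with $a=w-b$ reads
\begin{equation}\label{eq:phi}
\mu\,\p_t\phi=\dv\big[\mu(\nabla\phi-vw\phi)\big]+q(w-\mu\phi),\qquad \phi(1)=0 .
\end{equation}
The associated bilinear form is bounded on $H^1(\mu)$ by \eqref{eq:hardy}. By \eqref{eq:hardy} and \eqref{eq:C0}, for each $\e>0$ there is a radius $r_\e$ such that
\begin{equation}\label{eq:garding}
\int|v|^2w^2\phi^2\mu\le\e\|\phi\|_{H^1(\mu)}^2+r_\e^2\int_{B_{r_\e}}\phi^2\mu,\qquad t\ge1 .
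\end{equation}
So the form satisfies G{\aa}rding's inequality. The theorem of J.-L. Lions \cite[Chapter 3]{LM} gives a solution $\phi\in C([1,\infty);L^2(\mu))\cap L^2_{loc}([1,\infty);H^1(\mu))$ of \eqref{eq:phi}, for which the energy identity holds. Then $a:=w-b$ solves \eqref{eq:a} and has the regularity required in Lemma \ref{l:kato}.

\begin{lemma}[Fast Part]\label{l:a}
For $t\ge0$,
$$
\|a(t)\|_1\le C\alpha(t)\qquad\text{and}\qquad\|a(t)\|_{L^1_k}\le C\rme^{-kt}\|w_0\|_{L^1_k}.
$$
For $t\ge1$ and $r>0$, we have $\|a(t)\|_{L^\infty(B_r)}\le C_r\alpha(t)$.
\end{lemma}

\begin{proof}
Let $j\in\{1,k\}$. Lemma \ref{l:kato} applies on $[0,1]$ with $W=\rme^{-Ct}V^j$ and $C$ large. By \eqref{eq:lyap}, it applies for $t\ge1$ with $W=\rme^{jt}V^j$. Hence
$$
\int\min\{1,\sigma\rme^{jt}\jv^j\}\,|a(t)|\,\rmd v\le C\int\min\{1,\sigma\jv^j\}\,|w_0|\,\rmd v
$$
for all $\sigma>0$ and $t\ge0$. The first bound is the case $j=1$, $\sigma=\rme^{-t}$. For the second, take $j=k$, divide by $\sigma$ and let $\sigma\to0$.

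The coefficients of \eqref{eq:a} are bounded by $C_r$ on $B_{2r}$. We use the local maximum estimate for parabolic equations \cite{AS}, with the $L^2$-norm lowered to $L^1$ by the usual interpolation. It gives
$$
\|a(t)\|_{L^\infty(B_r)}\le C_r\int_{t-1}^t\|a(s)\|_1\,\rmd s\le C_r\alpha(t-1),
$$
and $\alpha(t-1)\le\rme\,\alpha(t)$.
\end{proof}

For $t\ge1$ we define
$$
Y=\|\phi-\bar\phi\|_{L^2(\mu)},\qquad Z=(Y^2+\alpha^2)^{1/2}.
$$

\begin{lemma}[Gaussian Part]\label{l:b}
For $t\ge1$,
\begin{equation}\label{eq:Zbound}
\|w\|_1+\|b\|_{L^1_k}+\|\phi\|_{L^2(\mu)}\le CZ,\qquad Z\le C .
\end{equation}
Moreover, there is a constant $C_1$ such that, for almost every $t\ge1$,
\begin{equation}\label{eq:Zode}
Z'\le-\lambda Z+C_1\|w\|_\infty Z+C_1\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int b=-\int a$, Lemma \ref{l:a} gives $|\bar\phi|\le C\alpha$. The first bound in \eqref{eq:Zbound} follows, because $\|b\|_{L^1_k}\le C\|\phi\|_{L^2(\mu)}$.

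Put $X=\int|\nabla\phi|^2\mu$. Then $X\ge\lambda Y^2$ and $\|\phi\|_{H^1(\mu)}^2\le C(X+\alpha^2)$. Testing \eqref{eq:phi} with $\phi-\bar\phi$ and using the local bound on $a$, we get
\begin{equation}\label{eq:energy}
\frac12(Y^2)'=-X+I+\int qa(\phi-\bar\phi)\le-X+I+C\alpha Y,\qquad I:=\int w\phi\,(v\cdot\nabla\phi)\,\mu .
\end{equation}
We estimate $I$ in two ways. First, by \eqref{eq:garding} with a small fixed $\e$ and $r=r_\e$,
$$
|I|\le\frac X4+\int|v|^2w^2\phi^2\mu\le\frac X2+C\alpha^2+C\int_{B_r}\phi^2\mu .
$$
On $B_r$ we have $|\mu\phi|\le|w|+|a|\le C$, so the last integral is at most $C\min\{1,Z^2\}$. Therefore
\begin{equation}\label{eq:rough}
\frac12(Y^2)'\le-\frac\lambda2Y^2+C(1+Y)\qquad\text{and}\qquad\frac12(Y^2)'\le CZ^2 .
\end{equation}
As $Y(1)=0$, the first inequality gives $Y\le C$, and so $Z\le C$.

Second, \eqref{eq:hardy} gives $|I|\le C_2\|w\|_\infty(X+\alpha^2)$. At times when $C_2\|w\|_\infty\le1$, we deduce from \eqref{eq:energy} that
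\begin{align*}
\frac12(Y^2)'&\le-\lambda(1-C_2\|w\|_\infty)Y^2+\alpha^2+C\alpha Y\\
&\le-\lambda Z^2+C\|w\|_\infty Z^2+C\alpha Z .
\end{align*}
At the other times, the last bound follows from the second inequality in \eqref{eq:rough}, after enlarging $C$. Finally $ZZ'\le\frac12(Y^2)'$, since $\alpha$ is non-increasing.
\end{proof}

\subsection{Sharp Convergence to the Steady State}

\begin{theorem}[Sharp Convergence]\label{t:main}
Let $N\ge1$ and $M>0$, and let $\lambda$ be the best constant in \eqref{eq:poincare}. There is $C=C(N,M)$ such that, for every $f_0\in\calA_M$,
\begin{align}
\|f(t)-F_M\|_1&\le C\int_{\R^N}\min\{1,\rme^{-t}\jv\}^\lambda|f_0-F_M|\,\rmd v,\qquad t\ge0,\label{eq:main1}\\
\|f(t)-F_M\|_\infty&\le C\int_{\R^N}\min\{1,\rme^{-t}\jv\}^\lambda|f_0-F_M|\,\rmd v,\qquad t\ge1.\label{eq:main2}
\end{align}
If $f_0\in L^1_k$ for some $k>0$, then
\begin{equation}\label{eq:main3}
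\|f(t)-F_M\|_{L^1_k}\le C(N,M,k)\,\rme^{-\min\{k,\lambda\}t}\,\|f_0-F_M\|_{L^1_k},\qquad t\ge0 .
\end{equation}
\end{theorem}

We begin by showing that $w$ is small whenever $\calE$ is small. The comparison with a dominated solution is the argument of \cite[Section 3]{AL}. The energy bound used there is replaced by the splitting.

\begin{lemma}\label{l:small}
For every $\e>0$ there is $C_\e$ such that $\|w(t)\|_1\le\e+C_\e\calE(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $s\ge0$, $M^*\ge M$ and $g_0=\min\{f(s),F_{M^*}\}$, and let $M'$ be the mass of $g_0$. Fermi-Dirac distributions are ordered, so $\|F-F_{M'}\|_1=M-M'=\|f(s)-g_0\|_1$. For every $r>0$,
$$
M-M'\le\int_{B_r}(1-F_{M^*})+\int_{|v|>r}|b(s)|+\|a(s)\|_1 .
$$
By \eqref{eq:Zbound} the second term is at most $C(\int_{|v|>r}\mu)^{1/2}$. We choose $r$ and then $M^*$, independently of $f_0$ and $s$, so that $M-M'\le\e/4+C\alpha(s)$.

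Let $g$ be the solution with datum $g_0$. The integrand of $H$ is bounded below by $-\log(1+\rme^{-|v|^2/2})$, whence $H(g_0)-H(F_{M'})\le\frac12\int|v|^2F_{M^*}+(2\pi)^{N/2}$. By Theorem \ref{t:CLR} there is $\tau$, independent of $f_0$ and $s$, such that $\|g(\tau)-F_{M'}\|_1\le\e/2$. The $L^1$-contraction and \eqref{eq:Eprop} give
$$
\|w(s+\tau)\|_1\le2(M-M')+\frac\e2\le\e+C\rme^{\lambda\tau}\calE(s+\tau).
$$
This covers $t\ge\tau$. For $t\le\tau$ we have $\|w(t)\|_1\le\calE(0)\le\rme^{\lambda\tau}\calE(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The main step is to prove that
\begin{equation}\label{eq:claim}
Z(T)\le C\calE(T),\qquad T\ge1 .
\end{equation}
By Lemma \ref{l:small}, \eqref{eq:moser2} and the monotonicity of $\|w\|_1$, there is $\delta>0$, independent of $f_0$, such that
\begin{equation}\label{eq:delta}
\calE(t_0)\le\delta\quad\Longrightarrow\quad C_1\|w(t)\|_\infty\le\frac\lambda2\quad\text{for all }t\ge t_0+1 .
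\end{equation}
Fix $T\ge1$. If $\calE(T)\ge\delta\rme^{-\lambda}$, then \eqref{eq:claim} follows from $Z\le C$. Otherwise, put
$$
\eta(t)=\rme^{\lambda(T-t)}\calE(T),
$$
so that $\alpha\le\calE\le\eta$ on $[0,T]$ and $\eta(T-1)<\delta$. Let $t_0$ be the smallest $t\ge0$ with $\eta(t)\le\delta$, and let $t_1=t_0+1\le T$. We have
\begin{equation}\label{eq:start}
Z(t_1)\le C\eta(t_0).
\end{equation}
Indeed, if $t_0>0$ then $\eta(t_0)=\delta$, and we use $Z\le C$. If $t_0=0$, then $Z(1)=\alpha(1)\le\eta(0)$.

We now use \eqref{eq:Zode} twice. By \eqref{eq:delta}, on $[t_1,T]$ we have $Z'\le-\frac\lambda2Z+C_1\delta\rme^{-\lambda(t-t_0)}$, and thus $Z(t)\le C\rme^{-\lambda(t-t_1)/2}$. Since $|w|\le1$, and $\|w(t)\|_\infty\le CZ(t-1)$ for $t\ge2$ by \eqref{eq:moser2} and \eqref{eq:Zbound}, it follows that
$$
\int_{t_1}^T\|w(t)\|_\infty\,\rmd t\le C .
$$
With this bound, Gronwall's lemma applied to \eqref{eq:Zode} gives
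$$
Z(T)\le C\rme^{-\lambda(T-t_1)}Z(t_1)+C\int_0^T\rme^{-\lambda(T-s)}\alpha(s)\,\rmd s .
$$
The first term is at most $C\calE(T)$ by \eqref{eq:start}. For the second, note that
\begin{equation}\label{eq:elem}
\int_{\R}\rme^{\lambda s}\min\{1,\rme^{-s}x\}\,\rmd s=\frac{x^\lambda}{\lambda(1-\lambda)},\qquad x>0 .
\end{equation}
Since also $\int_0^T\rme^{-\lambda(T-s)}\rmd s\le1/\lambda$, we obtain
$$
\int_0^T\rme^{-\lambda(T-s)}\min\{1,\rme^{-s}\jv\}\,\rmd s\le\frac{\min\{1,\rme^{-T}\jv\}^\lambda}{\lambda(1-\lambda)} .
$$
Integrating against $|w_0|$ completes the proof of \eqref{eq:claim}.

For $t\ge1$, \eqref{eq:main1} follows from \eqref{eq:claim} and \eqref{eq:Zbound}. For $t\le1$, it follows from $\|w(t)\|_1\le\calE(0)\le\rme\,\calE(t)$. Then \eqref{eq:moser2} and \eqref{eq:Eprop} give \eqref{eq:main2}. Finally,
$$
\|b(t)\|_{L^1_k}\le C\calE(t)\le C\rme^{-\min\{k,\lambda\}t}\|w_0\|_{L^1_k},
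$$
which together with Lemma \ref{l:a} proves \eqref{eq:main3}.
\end{proof}

In particular, every moment which is initially finite stays bounded for all times, without the radial monotonicity assumed in \cite[Section 3.3]{CLR}. The splitting also identifies the leading term of $f-F_M$. Let $\Phi_1,\dots,\Phi_N$ be the eigenfunctions in Proposition \ref{p:gap}.

\begin{corollary}[Asymptotic Profile]
If $f_0\in\calA_M\cap L^1_\lambda$, there is a linear combination $\Phi$ of $\Phi_1,\dots,\Phi_N$ such that $\rme^{\lambda t}(f(t)-F_M)\to\mu\Phi$ in $L^1(\R^N)$ as $t\to\infty$.
\end{corollary}

\begin{proof}
We know that $Z+\|w\|_\infty=O(\rme^{-\lambda t})$. The function $\rme^{\lambda t}\alpha(t)$ is integrable by \eqref{eq:elem}, and tends to $0$ by dominated convergence. So $\|a\|_1+|\bar\phi|=o(\rme^{-\lambda t})$. Testing \eqref{eq:phi} with $\Phi_i$ gives
$$
\Big|\frac{\rmd}{\rmd t}\Big(\rme^{\lambda t}\int\phi\,\Phi_i\,\mu\Big)\Big|\le C\rme^{\lambda t}(\|w\|_\infty Z+\alpha)\in L^1(1,\infty).
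$$
Hence $\rme^{\lambda t}\Pi\phi$ has a limit $\Phi$, where $\Pi$ is the orthogonal projection in $L^2(\mu)$ onto the span of the $\Phi_i$.

Let $\phi^\perp=\phi-\bar\phi-\Pi\phi$ and $X^\perp=\int|\nabla\phi^\perp|^2\mu$. Then $X^\perp\ge\lambda_2\|\phi^\perp\|_{L^2(\mu)}^2$, where $\lambda_2>\lambda$ is the next eigenvalue. Testing \eqref{eq:phi} with $\phi^\perp$ and using \eqref{eq:hardy}, we find for large $t$
\begin{align*}
\frac12\frac{\rmd}{\rmd t}\|\phi^\perp\|_{L^2(\mu)}^2&\le-X^\perp+C\|w\|_\infty(X^\perp+Z^2)+C\alpha Z\\
&\le-\frac{\lambda+\lambda_2}2\|\phi^\perp\|_{L^2(\mu)}^2+o(\rme^{-2\lambda t}).
\end{align*}
Thus $\|\phi^\perp\|_{L^2(\mu)}=o(\rme^{-\lambda t})$.
\end{proof}

\subsection{Decay of the Entropy}

For $g\in\calA_M\cap L^1_2$, the difference $H(g)-H(F)$ equals
$$
H(g|F):=\int_{\R^N}\Big[g\log\frac gF+(1-g)\log\frac{1-g}{1-F}\Big]\rmd v .
$$
The integrand is non-negative, convex in $g$, and zero at $g=F$.

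\begin{theorem}[Sharp Entropy Decay]\label{t:entropy}
There is $C=C(N,M)$ such that, for all $f_0\in\calA_M\cap L^1_2$ and $t\ge0$,
$$
H(f(t))-H(F_M)\le C\rme^{-2\lambda t}\big(H(f_0)-H(F_M)\big).
$$
\end{theorem}

\begin{proof}
\emph{Step 1: control of $w$ by the initial entropy.} The weighted Csisz\'ar-Kullback-Pinsker inequality of Bolley and Villani \cite{BV} states that, for probability densities $P_1,P_2$ and a weight $\omega\ge0$,
$$
\|\omega(P_1-P_2)\|_1^2\le2\Big(1+\log\int\rme^{\omega^2}P_2\Big)\int P_1\log\frac{P_1}{P_2}.
$$
For $g\in\calA_M$ we have $\int g\log(g/F)\le H(g|F)$, because $(1-g)\log\frac{1-g}{1-F}\ge F-g$. Taking $P_1=g/M$, $P_2=F/M$ and $\omega=\jv/2$, we obtain
\begin{equation}\label{eq:CKP}
\|g-F\|_{L^1_1}^2\le CH(g|F),\qquad g\in\calA_M .
\end{equation}
Since $\calE(t)\le\rme^{-\lambda t}\|w_0\|_{L^1_1}$, Theorem \ref{t:main} gives
\begin{equation}\label{eq:wH}
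\|w(t)\|_1^2+\|w(t)\|_\infty^2\le C\rme^{-2\lambda t}H(f_0|F),\qquad t\ge1 .
\end{equation}

\emph{Step 2: data lying between two Fermi-Dirac distributions.} For such data the function $\xi=\log\frac f{1-f}-\log\frac F{1-F}$ is bounded, by Theorem \ref{t:CLR}. Multiplying \eqref{eq:fd} by $\xi$ gives $\frac{\rmd}{\rmd t}H(f|F)=-D(f)$. Put
$$
\Gamma=\frac F{1-F}=\beta^{-1}\rme^{-|v|^2/2},\qquad u=\rme^{\xi/2},\qquad\Psi(z)=z\log z-z+1 .
$$
Then $\Gamma u^2=f/(1-f)$, $0\le\Psi(z)\le(z-1)^2$, and
$$
D(f)=4\int(1-f)^2|\nabla u|^2\,\Gamma,\qquad H(f|F)\le\int\Psi(u^2)\,\Gamma .
$$
The last inequality is a comparison of the kind introduced by Borsoni \cite{Bo}. It holds pointwise: both integrands vanish at $\xi=0$, and their derivatives with respect to $\xi$ are $\xi f(1-f)$ and $\xi f/(1-f)$.

Fix $\e\in(0,1)$ so small that $\lambda':=(1-\e)^2/(1+\e)>\lambda$, and let $t\ge1$. By Theorem \ref{t:universal}, there is $r=r(N,M)\ge1$ such that $f\le\e$ outside $B_r$, and
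\begin{equation}\label{eq:u}
\Gamma|u-1|\le\Gamma|u^2-1|=\frac{|w|}{(1-f)(1-F)}\le C|w| .
\end{equation}
Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $B_r$ and $\chi=1$ outside $B_{2r}$. Put $\tilde u=1+\chi(u-1)$ and $z=\int\tilde u^2\Gamma/\int\Gamma$. Since $\tilde u$ lies between $1$ and $u$, \eqref{eq:u} gives $|z-1|\le C\|w\|_1$. By the Gaussian logarithmic Sobolev inequality \cite{Gr},
$$
\int\Psi(\tilde u^2)\Gamma=\int\tilde u^2\log\frac{\tilde u^2}z\,\Gamma+\Psi(z)\int\Gamma\le2\int|\nabla\tilde u|^2\Gamma+C\|w\|_1^2 .
$$
Using \eqref{eq:u} on $B_{2r}$, we also have
\begin{align*}
\int\Psi(u^2)\Gamma&\le\int\Psi(\tilde u^2)\Gamma+C\|w\|_\infty^2,\\
\int|\nabla\tilde u|^2\Gamma&\le(1+\e)\int\chi^2|\nabla u|^2\Gamma+C\|w\|_\infty^2\le\frac{D(f)}{4\lambda'}+C\|w\|_\infty^2 .
\end{align*}
These three inequalities and \eqref{eq:wH} yield
$$
\frac{\rmd}{\rmd t}H(f|F)=-D(f)\le-2\lambda'H(f|F)+C\rme^{-2\lambda t}H(f_0|F),\qquad t\ge1 .
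$$
As $\lambda'>\lambda$ and $H(f|F)$ is non-increasing on $[0,1]$, the estimate follows.

\emph{Step 3: general data.} For large $n$ let $w_n=\max\{\min\{f_0,F_n\},F_{1/n}\}-F$, so that $w_n\to w_0$ in $L^1$. Multiply the positive or the negative part of $w_n$, whichever has the larger integral, by the factor which makes the total integral zero. This factor is at most $1$ and tends to $1$. Adding $F$ back, we obtain data $f_0^n\in\calA_M$ which are covered by Step 2 and converge to $f_0$ in $L^1$. They lie pointwise between $F$ and $f_0$, so $H(f_0^n|F)\le H(f_0|F)$. The $L^1$-contraction and Fatou's lemma give the estimate for $H(f(t)|F)$. Finally, $f(t)\in L^1_2$ by \eqref{eq:main3}.
\end{proof}

\begin{remark}
No inequality $D(g)\ge cH(g|F)$ holds on all of $\calA_M$. Let $g=\sin^2\vartheta$, where $\vartheta=\pi/2$ on a ball centred at distance $n$ from the origin, and $\vartheta$ decreases linearly to $0$ across a layer of width $1/n$. Choose the radius so that $g$ has mass $M$. Then $D(g)=\int|2\nabla\vartheta+v\sin\vartheta\cos\vartheta|^2=O(n)$, while $H(g|F)\sim Mn^2/2$.
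\end{remark}

\subsection{Optimality of the Rates}

Let $v^*=(-v_1,v_2,\dots,v_N)$. Part (i) below applies, for instance, to $f_0(v)=F_M(v-se_1)$ for any $s>0$, and to the indicator function of a ball of volume $M$ centred at $se_1$. Part (ii) shows that the rate $k$ in \eqref{eq:main3} is optimal when $k<\lambda$. In particular, no moment of order less than $\lambda$ guarantees the rate $\lambda$.

\begin{theorem}[Optimality]\label{t:optimal}
Let $f_0\in\calA_M$.
\begin{itemize}
\item[(i)] Assume that $f_0\in L^1_2$ and that $f_0(v)\ge f_0(v^*)$ for $v_1>0$, with strict inequality on a set of positive measure. Then there is $c>0$, depending on $f_0$, such that for all $t\ge0$
$$
\|f(t)-F_M\|_1\ge c\,\rme^{-\lambda t},\qquad H(f(t))-H(F_M)\ge c\,\rme^{-2\lambda t}.
$$
\item[(ii)] Let $0<k<\lambda$. Then $\|f(t)-F_M\|_1=O(\rme^{-kt})$ as $t\to\infty$ if and only if $\int_{|v|>r}f_0\,\rmd v=O(r^{-k})$ as $r\to\infty$.
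\end{itemize}
\end{theorem}

\begin{proof}
Constants in this proof may depend on $f_0$.

(i) The function $f^*(t,v)=f(t,v^*)$ is also a solution; put $w^*=f^*-F$. The difference $h=f-f^*$ solves \eqref{eq:lin} with coefficient $1-2F-w-w^*$ and no absorption term, and it vanishes on $\{v_1=0\}$. We repeat the proof of Lemma \ref{l:kato} for the negative part $h_-$ on the half-space, where no boundary term appears. It shows that $\int_{v_1>0}h_-\,\rmd v$ is non-increasing, hence zero. Thus $h\Phi_1\ge0$ for all times.

Let $J(t)=\int h\Phi_1=2\int w\Phi_1$, so that $J(0)>0$. Since $\nabla\Phi_1$ is bounded and $h$ is bounded in $L^1_2$, we may use $\Phi_1$ as a test function. By Proposition \ref{p:gap},
$$
J'=-\lambda J+\int h\,(w+w^*)\,v\cdot\nabla\Phi_1\ge-(\lambda+2\|w\|_\infty)J .
$$
The function $\|w\|_\infty$ is integrable on $(0,\infty)$ by \eqref{eq:main2}, so $J\ge c\rme^{-\lambda t}$. On the other hand, \eqref{eq:main3} gives
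$$
J^2\le C\|w\|_{L^1_1}^2\le C\|w\|_1\|w\|_{L^1_2}\le C\rme^{-\lambda t}\|w\|_1 .
$$
This proves the first lower bound. The second follows from \eqref{eq:CKP}.

(ii) If the tail condition holds, then
$$
\calE(t)=\lambda\rme^{-\lambda t}\int_0^{\rme^t}r^{\lambda-1}\int_{\jv>r}|w_0|\,\rmd v\,\rmd r=O(\rme^{-kt}),
$$
and we apply \eqref{eq:main1}. Conversely, assume $\|w(t)\|_1=O(\rme^{-kt})$. Fix $t>0$ and put, for $0\le s\le t$,
$$
\psi(s,v)=1-\sigma^{-N/2}\exp\Big(-\frac{\rme^{-2(t-s)}|v|^2}{2\sigma}\Big),\qquad\sigma=2-\rme^{-2(t-s)}\in[1,2].
$$
Then $\p_s\psi+\Delta\psi-v\cdot\nabla\psi=0$, $0\le\psi\le1$ and $0\le v\cdot\nabla\psi\le\rme^{-2(t-s)}|v|^2$. By \eqref{eq:w},
$$
\frac{\rmd}{\rmd s}\int w\psi=\int(2Fw+w^2)\,v\cdot\nabla\psi\ge-C\rme^{-2(t-s)}\|w(s)\|_1 .
$$
Integrating over $(0,t)$ gives $\int w_0\psi(0,v)\,\rmd v\le C\rme^{-kt}$. As $\int w_0=0$, we may replace $\psi(0,v)$ by $\psi(0,v)-\psi(0,0)$, which lies between $c\mathbf 1_{\{|v|>\rme^t\}}$ and $\rme^{-2t}|v|^2$. Therefore
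$$
c\int_{|v|>\rme^t}f_0\,\rmd v\le C\rme^{-kt}+\rme^{-2t}\int|v|^2F\,\rmd v,
$$
which is the tail condition.
\end{proof}

\appendix
\section{Spectral Gap of the Linearized Operator}

Writing $f=F+\mu\phi$ in \eqref{eq:fd} and dropping the quadratic term, one finds $\p_t\phi=L\phi$, where
$$
L\phi=\mu^{-1}\dv(\mu\nabla\phi)=\Delta\phi-(1-2F)\,v\cdot\nabla\phi .
$$
Two-sided bounds like those in (iii) below, in terms of the second moment of a radial measure, go back to Bobkov \cite{Bob} and Bonnefont, Joulin and Ma \cite{BJM}. Since $\mu$ is not log-concave for large $M$, we give a direct proof.

\begin{proposition}\label{p:gap}
Let $N\ge1$, $M>0$ and $\Lambda=M^{-1}\int\mu\,\rmd v$.
\begin{itemize}
\item[(i)] For all $\phi\in H^1(\mu)$,
\begin{equation}\label{eq:hardy}
\int|v|^2\phi^2\mu\,\rmd v\le C\|\phi\|_{H^1(\mu)}^2 .
\end{equation}
The operator $-L$ has discrete spectrum in $L^2(\mu)$, and $\lambda$ is its first positive eigenvalue.
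\item[(ii)] The corresponding eigenspace is spanned by smooth functions $\Phi_i(v)=y(|v|)v_i/|v|$, $1\le i\le N$, with $0<ry'(r)\le y(r)$ for $r>0$. In particular, $\nabla\Phi_i$ is bounded and $|v\cdot\nabla\Phi_i|\le|\Phi_i|\le y'(0)|v|$.
\item[(iii)] We have $1-F_M(0)<\lambda$ and $\frac{N-1}N\Lambda\le\lambda\le\Lambda<1$.
\item[(iv)] If $N\ge2$, then $\lambda\sim(N-1)(\omega_N/M)^{2/N}$ as $M\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For smooth compactly supported $\phi$, \eqref{eq:gradF} gives
$$
\int|v|^2(1-2F)\phi^2\mu=\int(N\phi^2+2\phi\,v\cdot\nabla\phi)\mu .
$$
Since $|v|^2F$ is bounded, Young's inequality and density yield \eqref{eq:hardy}. Hence $H^1(\mu)$ embeds compactly in $L^2(\mu)$, which proves (i). Also $\int v_1^2\mu=-\int v_1\p_1F=M$, so the choice $\phi=v_1$ in \eqref{eq:poincare} gives $\lambda\le\Lambda<1$.

(ii) We regard $F$ and $\mu$ as functions of $r=|v|$, and put $\nu=r^{N-1}\mu$. We first rule out radial eigenfunctions, by the test function method of Chen and Wang \cite{CW}. The function $\zeta=r^2-N/(1-F)$ satisfies
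$$
\zeta\nu=-(r^NF)',\qquad \zeta'\nu=r^NF\,\big(2(1-F)+NF\big)\ge r^NF .
$$
For radial $\phi$ and $r<r'$ we have $(\phi(r')-\phi(r))^2\le(\zeta(r')-\zeta(r))\int_r^{r'}\phi'^2/\zeta'$. Moreover, for every $s>0$,
$$
\iint_{r<s<r'}(\zeta(r')-\zeta(r))\,\nu(r)\nu(r')\,\rmd r\,\rmd r'=s^NF(s)\int_0^\infty\nu .
$$
It follows that
\begin{align*}
\int_0^\infty(\phi-\bar\phi)^2\nu&=\frac1{\int\nu}\iint_{r<r'}(\phi(r')-\phi(r))^2\nu(r)\nu(r')\,\rmd r\,\rmd r'\\
&\le\int_0^\infty\frac{s^NF}{\zeta'}\phi'^2\,\rmd s\le\int_0^\infty\phi'^2\nu .
\end{align*}
So the positive radial eigenvalues are at least $1$, and thus larger than $\lambda$.

We now expand in spherical harmonics, or in even and odd parts if $N=1$. In degree $\ell\ge1$ the Rayleigh quotient of a radial profile $y$ is $\int(y'^2+\ell(\ell+N-2)r^{-2}y^2)\nu/\int y^2\nu$, which increases strictly with $\ell$. Thus $\lambda$ is attained only for $\ell=1$. If $y$ is a minimizer, so is $|y|$. By uniqueness for the associated differential equation, $y$ has no zero in $(0,\infty)$ and is unique up to a factor. We take $y>0$ and $\|\Phi_i\|_{L^2(\mu)}=1$. The $\Phi_i$ are smooth by elliptic regularity, so $y$ is smooth up to $r=0$ and $y(0)=0$.

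The eigenvalue equation and \eqref{eq:gradF} give
\begin{equation}\label{eq:odes}
(\nu y')'=\Big(\frac{N-1}{r^2}-\lambda\Big)y\nu,\qquad\big(\nu(ry'-y)\big)'=r(1-2F-\lambda)y\nu .
\end{equation}
Both $\nu y'$ and $\nu(ry'-y)$ tend to $0$ at infinity, because they and their derivatives are integrable there. The first is non-negative at $r=0$, increases while $\lambda r^2<N-1$, and then decreases strictly. Hence $y'>0$. The second vanishes at $r=0$. Since $1-2F$ is increasing, its derivative can change sign only from negative to positive. Hence $ry'\le y$.

(iii) Integrating the second identity in \eqref{eq:odes} gives $\lambda\int F'r^{N-1}y=\int\mu'r^{N-1}y$, that is,
$$
\lambda\int_0^\infty F\,(r^{N-1}y)'\,\rmd r=\int_0^\infty F(1-F)\,(r^{N-1}y)'\,\rmd r .
$$
As $(r^{N-1}y)'>0$, we get $\lambda>1-F(0)$. If $N\ge2$, integrating the first identity gives $\lambda\int y\nu=(N-1)\int r^{-2}y\nu$. We apply Chebyshev's inequality to the non-increasing functions $y/r$ and $r^{-2}$ with the measure $r\nu\,\rmd r$, and then the Cauchy-Schwarz inequality twice:
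$$
\frac\lambda{N-1}\ge\frac{\int r^{-1}\nu}{\int r\nu}\ge\frac{(\int\nu)^2}{(\int r\nu)^2}\ge\frac{\int\nu}{\int r^2\nu}=\frac\Lambda N .
$$

(iv) For large $M$ define $v_F$ by $\beta=\rme^{-v_F^2/2}$. Then $1-F(0)\le\rme^{-v_F^2/2}$ and
$$
\mu=\frac1{4\cosh^2((r^2-v_F^2)/4)}\le\rme^{-v_F|r-v_F|/2}.
$$
As $v_F\to\infty$ we have $M\sim\omega_Nv_F^N$ and $\int\mu\,\rmd v\sim N\omega_Nv_F^{N-2}$, and the region $|r-v_F|>1$ has exponentially small $\mu$-measure. So the lower bound $\frac{N-1}N\Lambda$ and the Rayleigh quotient of $y=\min\{r,1\}$ in degree $1$ are both equivalent to $(N-1)v_F^{-2}$.
\end{proof}

\end{document}
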